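\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\begin{document}

\title{Instantaneous gelation for the discrete coagulation-fragmentation equations with diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that spatial diffusion cannot prevent instantaneous gelation in Smoluchowski's equation. If the coagulation rates satisfy $\sum_{i>j}1/a_{i,j}<\infty$ for each $j$, then every weak solution loses mass in every open region of space-time in which some coagulation takes place. This holds in any dimension, for any bounded sequence of positive diffusion rates, and with no upper bound on the kernel. It extends the theorem of van Dongen and of Carr and da Costa to the inhomogeneous setting, and proves the macroscopic counterpart of a conjecture of Rezakhanlou. We also determine how much fragmentation is needed to suppress the phenomenon. For $a_{i,j}=i^\alpha+j^\alpha$ with $\alpha>1$, and uniform binary fragmentation at rate $bi^\gamma$, the threshold for local existence of regular solutions is $\gamma=\alpha-1$. At this threshold there is a critical density, equal to $(3-2\sqrt2)b$.
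\end{abstract}

\section{Introduction}\label{sec:intro}

We study a population of clusters that diffuse, merge in pairs and possibly break up. Models of this kind go back to Smoluchowski \cite{Smo17}, and are used for aerosols, polymers and rain drops; see \cite{LauMis04} for a survey. The concentration $c_i=c_i(t,x)\geq0$ of clusters of size $i\in\N^*$, at time $t$ and position $x\in\R^N$, solves
\begin{equation}\label{eq:syst}
\partial_tc_i-d_i\Delta_xc_i=Q_i(c)+F_i(c),\qquad i\in\N^*,
\end{equation}
where
\begin{align*}
Q_i(c)&=Q_i^+(c)-Q_i^-(c)=\frac12\sum_{j=1}^{i-1}a_{i-j,j}c_{i-j}c_j-\sum_{j=1}^\infty a_{i,j}c_ic_j,\\
F_i(c)&=F_i^+(c)-F_i^-(c)=\sum_{k>i}B_k\beta_{k,i}c_k-B_ic_i.
\end{align*}
Here $a_{i,j}$ is the coagulation kernel, $B_i$ is the rate at which a cluster of size $i$ breaks, and $\beta_{i,j}$ is the mean number of fragments of size $j$ that it produces. These coefficients are nonnegative, and we always assume
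\begin{equation}\label{hyp:model}
a_{i,j}=a_{j,i},\qquad B_1=0,\qquad \sum_{j<i}j\beta_{i,j}=i\ \ (i\geq2),\qquad 0<d_i\leq D
\end{equation}
for some $D<\infty$. The rates $d_i$ may oscillate, or tend to $0$ as in the Stokes--Einstein law. We write $\rho_k=\sum_ii^kc_i$ for the moments, so that $\rho_1$ is the density of mass. If the clusters are confined to a smooth bounded domain $\Omega$ with unit normal $\nu$, we set $\Omega_T=(0,T)\times\Omega$ and impose
\begin{equation}\label{eq:bc}
\nabla_xc_i\cdot\nu=0\ \text{ on }(0,T)\times\partial\Omega,\qquad c_i(0,\cdot)=c_i^{in}\ \text{ on }\Omega.
\end{equation}

For a finitely supported sequence $(g_i)$, we have
\begin{equation}\label{eq:weak}
\begin{aligned}
\sum_ig_i\big(Q_i(c)+F_i(c)\big)&=\frac12\sum_{i,j}a_{i,j}c_ic_j(g_{i+j}-g_i-g_j)\\
&\quad-\sum_{i\geq2}B_ic_i\Big(g_i-\sum_{j<i}\beta_{i,j}g_j\Big).
\end{aligned}
\end{equation}
The formal choice $g_i=i$ suggests that the distribution
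\begin{equation}\label{def:mu}
\mu:=\Delta_x\Big(\sum_iid_ic_i\Big)-\partial_t\rho_1
\end{equation}
vanishes, which is the local conservation of mass. This can fail, because mass can reach infinite sizes in finite time. Such a loss is called gelation, and it is said to be \emph{instantaneous} if it occurs on every time interval $[0,T]$. Most of our results are local, so we define solutions on an arbitrary open set.

\begin{definition}\label{def:sol}
Let $\OO\subset\R\times\R^N$ be open.
\begin{itemize}
\item A \emph{weak solution in $\OO$} is a sequence of nonnegative measurable functions $c_i$ such that $\rho_1$, $Q_i^-(c)$ and $F_i^+(c)$ belong to $\Lloc(\OO)$ for all $i$, and \eqref{eq:syst} holds in the sense of distributions.
\item Such a solution is \emph{regular} if each $c_i$ is continuous and $\rho_1$ is finite at each point of $\OO$.
\item As in \cite{LauMis02}, a \emph{weak solution of \eqref{eq:syst}, \eqref{eq:bc} on $[0,T]$} is a sequence of nonnegative functions $c_i\in\C([0,T];L^1(\Omega))$ with $\sup_t\int_\Omega\rho_1<\infty$ and $Q_i^-(c),F_i^+(c)\in L^1(\Omega_T)$, which satisfy Duhamel's formula for the Neumann heat semigroup. It is in particular a weak solution in $\Omega_T$.
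\end{itemize}
\end{definition}

Without fragmentation, $\mu$ is a nonnegative Radon measure (see Section~\ref{sec:weak}). It records where and when the gel is formed.

\medskip
We now recall what is known. In the spatially homogeneous case, mass-conserving solutions exist if $a_{i,j}\leq C(i+j)$ \cite{BalCar90}. Van Dongen \cite{Don87} found that gelation is instantaneous when the kernel grows superlinearly in one variable. Carr and da Costa \cite{CarCos92} proved this for
\[
C^{-1}(i^\alpha+j^\alpha)\leq a_{i,j}\leq C(ij)^{\alpha'},\qquad \alpha'>\alpha>1,
\]
and showed that there is no nonzero solution when $a_{i,j}=i^\alpha+j^\alpha$. Stochastic mean-field versions are due to Jeon \cite{Jeo99} and Rezakhanlou \cite{Rez13}. Cristian, Niethammer and Vel\'azquez \cite{CNV25} treated continuous sizes and kernels that vanish on the diagonal.

With diffusion, the literature is mostly concerned with the absence of gelation; see \cite{HamRez07,CanDesFel10} and, for critical coagulation rates in low dimension, \cite{Bou26}. To our knowledge, it was open whether instantaneous gelation persists for \eqref{eq:syst}. Rezakhanlou \cite{Rez13} conjectured that it occurs for coagulating Brownian particles with radii $i^\chi$, $\chi>1/(N-2)$, and uniformly positive diffusion rates, because the kernel of the associated equation \eqref{eq:syst} is then superlinear. On the other hand, spatial motion can remove the phenomenon. It is shown in \cite{CNV24} that a sedimentation term restores local existence of mass-conserving solutions, for kernels for which the homogeneous equation has none.

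Our main theorem shows that diffusion has no such effect.

\begin{theorem}\label{th:main}
Assume \eqref{hyp:model}, that $B_i=0$ for all $i$, and that
\begin{equation}\label{hyp:sum}
a_{i,j}>0\ \text{ for } i>j,\qquad\text{and}\qquad\sum_{i>j}\frac1{a_{i,j}}<\infty\ \text{ for all }j\in\N^*.
\end{equation}
Let $c$ be a weak solution in an open set $\OO$. Then $\mu=0$ in $\OO$ if and only if
\[
a_{i,j}c_ic_j=0\quad\text{a.e. in }\OO,\qquad\text{for all }i,j\in\N^*.
\]
If moreover $a_{i,i}>0$ for all $i$, then every weak solution of \eqref{eq:syst}, \eqref{eq:bc} on $[0,T]$ satisfies
\begin{equation}\label{eq:strict}
\int_\Omega\rho_1(t_2,x)\,dx<\int_\Omega\rho_1(t_1,x)\,dx
\end{equation}
whenever $0\leq t_1<t_2\leq T$ and $c(t_1)\neq0$.
\end{theorem}

A few comments on this statement are in order.
\begin{itemize}
\item The theorem applies to every open subset of $\OO$. Hence the support of $\mu$ is exactly the essential support of the collision rate $\sum_{i,j}a_{i,j}c_ic_j$. Boundary conditions play no role in this conclusion, and the whole space is included.
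\item Assumption \eqref{hyp:sum} holds for $i^\alpha j^{\alpha'}+i^{\alpha'}j^\alpha$ with $\alpha>1$ and $\alpha'\in\R$, and for the differential sedimentation kernel $(i^{1/3}+j^{1/3})^2|i^{2/3}-j^{2/3}|$. Nonzero solutions do exist for some of these kernels, such as $(ij)^\alpha$ \cite{Lau99}.
\item It also holds for the kernel of Brownian spheres,
\begin{equation}\label{eq:brown}
a_{i,j}=(d_i+d_j)(i^\chi+j^\chi)^{N-2},\qquad N\geq3,\quad\chi>\frac1{N-2}.
\end{equation}
This proves Rezakhanlou's prediction at the level of equation \eqref{eq:syst}, without a uniform lower bound on the $d_i$. We do not treat the particle system itself.
\item The kernel $(i+j)(\log(i+j))^{1+\varepsilon}$ is covered for every $\varepsilon>0$. The conclusion is false for $\varepsilon=0$ (Remark~\ref{rem:log}).
\end{itemize}

It is classical to view gelation as the explosion of the size of the cluster that carries a tagged unit of mass; see for instance \cite{Wag05}. Under \eqref{hyp:sum}, a large cluster explodes quickly if it is exposed to a fixed concentration of monomers. The difficulty is that a weak solution has no pointwise lower bound, and that large clusters could stay precisely where the monomers have been consumed. We exclude this with a test function built from the time integral of the monomer concentration. It is a subsolution of the dual equation for all diffusion rates at once (Lemma~\ref{lem:dual}).

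For kernels of sum type, Theorem~\ref{th:main} leads to non-existence.

\begin{theorem}\label{th:nonex}
Make the assumptions of Theorem~\ref{th:main}, with $a_{i,i}>0$ for all $i$. Assume also that for each $\ell\in\N^*$ there is $C_\ell$ such that
\begin{equation}\label{hyp:sumtype}
a_{i,j}\leq C_\ell(a_{i,\ell}+a_{j,\ell}),\qquad i,j\in\N^*.
\end{equation}
Then $c=0$ is the only regular solution in any open set. This applies to \eqref{eq:brown}, and to $a_{i,j}=i^\alpha+j^\alpha$ with $\alpha>1$.
\end{theorem}

Strong fragmentation is known to prevent gelation for kernels that grow at most linearly in each variable \cite{Cos95,ELMP03}. Our last result identifies the strength that is needed against instantaneous gelation, for the model coefficients
\begin{equation}\label{hyp:power}
a_{i,j}=i^\alpha+j^\alpha,\qquad B_i=bi^\gamma\ \text{ and }\ \beta_{i,j}=\frac2{i-1}\quad(1\leq j<i),
\end{equation}
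where $\alpha>1$, $b>0$ and $\gamma\in\R$. We set
\[
\rho_*=\begin{cases}0&\text{if }\gamma<\alpha-1,\\ (3-2\sqrt2)\,b&\text{if }\gamma=\alpha-1,\\ +\infty&\text{if }\gamma>\alpha-1.\end{cases}
\]

\begin{theorem}\label{th:frag}
Assume \eqref{hyp:model} and \eqref{hyp:power}.
\begin{enumerate}[(i)]
\item Every regular solution in an open set $\OO$ satisfies $\rho_1\leq\rho_*$ in $\OO$.
\item Let the $c_i^{in}\in\C(\overline\Omega)$ satisfy $0\leq c_i^{in}\leq A_0i^{-q}$, where $A_0>0$ and $q=\gamma+2+\sqrt2$. If $\sup_\Omega\rho_1^{in}<\rho_*$, then \eqref{eq:syst}, \eqref{eq:bc} has a weak solution on some interval $[0,T]$ which is regular, has continuous $c_i$ on $\overline{\Omega_T}$, and conserves $\int_\Omega\rho_1$.
\end{enumerate}
\end{theorem}

We add three comments.
\begin{itemize}
\item If $\rho_1^{in}>\rho_*$ at one point of $\Omega$, then by (i) there is no regular solution with the $c_i$ continuous up to $t=0$. The value $\rho_*$ is thus sharp. It depends neither on $N$ nor on the $d_i$. We do not settle the borderline case $\sup\rho_1^{in}=\rho_*$.
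\item For $\gamma=\alpha-1$, the inequality $\rho>\rho_*$ means that $p\rho-b\frac{p-1}{p+1}>0$ for all $p\geq1$. This is the analogue of the condition for local explosion in linear growth-fragmentation models \cite{BerSte16}.
\item Unlike Theorem~\ref{th:main}, Theorems~\ref{th:nonex} and~\ref{th:frag}(i) concern regular solutions only.
\end{itemize}

\medskip
The plan of the paper is the following. Section~\ref{sec:exist} gives a criterion for local existence. Section~\ref{sec:weak} collects two weak formulations and a positivity property. Section~\ref{sec:main} contains the duality estimate and the proofs of Theorems~\ref{th:main} and~\ref{th:nonex}. Theorem~\ref{th:frag} is proved in Section~\ref{sec:frag}.

\section{Truncated system and local existence}\label{sec:exist}

In this section we construct mass-conserving solutions that stay below a barrier. The barrier does not depend on $x$, which makes the construction insensitive to the diffusion rates.

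\begin{proposition}\label{prop:exist}
Let $\sigma,T_0>0$, and let $w_i\in\C^1([0,T_0])$ be positive functions whose maxima $\bar w_i$ satisfy
\begin{equation}\label{eq:summable}
\sum_{i,j}ia_{i,j}\bar w_i\bar w_j+\sum_ii(1+B_i)\bar w_i<\infty.
\end{equation}
Assume that for all $i$, all $t\in[0,T_0]$ and all sequences with $0\leq y_j\leq w_j(t)$ and $\sum_jjy_j\leq\sigma$,
\begin{equation}\label{eq:barrier}
\sum_{j\leq i/2}y_j\big(a_{i-j,j}w_{i-j}-a_{i,j}w_i\big)+F_i(w)\leq w_i'.
\end{equation}
Let the $c_i^{in}\in\C(\overline\Omega)$ satisfy $0\leq c_i^{in}<w_i(0)$ on $\overline\Omega$, and $\sup\rho_1^{in}<\sigma$. Then \eqref{eq:syst}, \eqref{eq:bc} has a weak solution on some interval $[0,T]$, with $c_i\in\C(\overline{\Omega_T})$ and $c_i\leq w_i$, which conserves $\int_\Omega\rho_1$.
\end{proposition}

\begin{proof}
For $n\in\N^*$, set $c_i^n=0$ for $i>n$, and let $(c_1^n,\dots,c_n^n)$ solve the first $n$ equations of \eqref{eq:syst} with \eqref{eq:bc}. This finite semilinear system has a continuous nonnegative solution, which can be continued as long as it is bounded.

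Let $3\varepsilon=\sigma-\sup\rho_1^{in}$, and choose $I$ with $\sum_{i>I}i\bar w_i\leq\varepsilon$. As long as $c^n\leq w$, we have
\[
c_i^n(t)\leq e^{td_i\Delta}c_i^{in}+t\big(Q_i^+(\bar w)+F_i^+(\bar w)\big).
\]
For each $i\leq I$, the right-hand side tends to $c_i^{in}$ uniformly as $t\to0$. So there is $T\in(0,T_0]$, independent of $n$, such that $\rho_1^n\leq\sigma$ for $t\leq T$ as long as $c^n\leq w$.

Let $[0,t_n]\subset[0,T]$ be the largest interval on which $c^n$ exists and $c^n\leq w$. For $i\leq n$,
\[
Q_i(c^n)\leq\sum_{j\leq i/2}c_j^n\big(a_{i-j,j}c_{i-j}^n-a_{i,j}c_i^n\big).
\]
By \eqref{eq:barrier} with $y=c^n$, the function $z_i=w_i-c_i^n$ therefore satisfies, on $[0,t_n]$,
\[
\partial_tz_i-d_i\Delta_xz_i\geq-\Big(B_i+\sum_{j\leq i/2}a_{i,j}c_j^n\Big)z_i.
\]
The coefficient is bounded and $\min z_i(0)>0$. Hence $\min z_i(t_n)>0$ for all $i\leq n$, which forces $t_n=T$.

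For fixed $i$, the terms $Q_i(c^n)+F_i(c^n)$ are now bounded on $\Omega_T$ uniformly in $n$. By Duhamel's formula and the H\"older estimates for the heat equation, $(c_i^n)_n$ is relatively compact in $\C(\overline{\Omega_T})$. We extract a diagonal subsequence, and pass to the limit in the series by \eqref{eq:summable} and dominated convergence. For the limit $c$, the series $\sum_iiQ_i^\pm(c)$ and $\sum_iiF_i^\pm(c)$ converge uniformly, again by \eqref{eq:summable}. We may thus rearrange them to get $\sum_ii(Q_i+F_i)=0$, and the mass is conserved.
\end{proof}

\begin{remark}\label{rem:log}
Take $a_{i,j}=(i+j)\log(i+j)$, no fragmentation, and continuous data with $c_i^{in}\leq A_0i^{-5}$. Set
\[
\sigma=2A_0\sum_jj^{-3},\qquad L=62\sigma,\qquad w_i(t)=2A_0i^{-5+Lt}\quad(0\leq t\leq1/L).
\]
For $j\leq i/2$ we have $a_{i-j,j}=i\log i\leq a_{i,j}$ and $w_{i-j}-w_i\leq62\,(j/i)\,w_i$. The left-hand side of \eqref{eq:barrier} is then at most $62\sigma(\log i)w_i=w_i'$. So a mass-conserving solution exists for a short time.
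\end{remark}

\section{Weak formulations and positivity of the concentrations}\label{sec:weak}

We gather here three lemmas about weak solutions. Note that $Q_i^+\leq\sum_{j<i}Q_j^-$, so that every term of \eqref{eq:syst} lies in $\Lloc$, and test functions of class $\C^2_c$ are allowed.

Suppose first that there is no fragmentation. The flux of mass across the size $K$ is
\[
J_K:=\sum_{i\leq K}\ \sum_{j>K-i}ia_{i,j}c_ic_j=-\sum_{i\leq K}iQ_i(c)\geq0.
\]
Since $\rho_1\in\Lloc$ and the $d_i$ are bounded, $J_K\to\mu$ in the sense of distributions. Thus $\mu$ is a nonnegative Radon measure, and
\begin{equation}\label{eq:flux}
\mu=0\text{ in }\OO\quad\Longleftrightarrow\quad J_K\to0\text{ in }\Lloc(\OO).
\end{equation}

\begin{lemma}\label{lem:monotone}
Let $c$ be a weak solution in $\OO$, without fragmentation. Let $\psi_i\in\C^2_c(\OO)$ be supported in a common compact set $Z$, with $0\leq\psi_i\leq\psi_{i+1}\leq C_0$. Then, for all $\ell,K\in\N^*$,
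\[
\sum_{i\leq K}\int_Zic_i\Big(\partial_t\psi_i+d_i\Delta_x\psi_i+a_{i,\ell}c_\ell(\psi_{i+\ell}-\psi_i)\Big)\leq C_0\int_ZJ_K.
\]
\end{lemma}

\begin{proof}
By symmetry, $\sum_{i\leq K}i\psi_iQ_i^+=\sum_{i+j\leq K}ia_{i,j}c_ic_j\psi_{i+j}$. Hence
\[
\sum_{i\leq K}i\psi_iQ_i=\sum_{i\leq K}\sum_{j\geq1}ia_{i,j}c_ic_j(\psi_{i+j}-\psi_i)-\sum_{i\leq K}\ \sum_{j>K-i}ia_{i,j}c_ic_j\psi_{i+j}.
\]
All the terms of the first sum are nonnegative, and we keep those with $j=\ell$. The second sum is at most $C_0J_K$. It remains to test the $i$-th equation against $i\psi_i$ and to sum over $i\leq K$.
\end{proof}

Fragmentation is allowed in the next two lemmas.

\begin{lemma}\label{lem:lip}
Let $c$ be a weak solution in $\OO$ such that
\begin{equation}\label{eq:integrable}
\sum_{i,j}\min(i,j)\,a_{i,j}c_ic_j+\sum_iiB_ic_i\in\Lloc(\OO).
\end{equation}
Let $(g_i)_{i\geq0}$ be a Lipschitz sequence with $g_0=0$. Then $\partial_t\sum_ig_ic_i-\Delta_x\sum_id_ig_ic_i$ is equal to the right-hand side of \eqref{eq:weak}. In particular $\mu=0$.
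\end{lemma}

\begin{proof}
Let $L$ be the Lipschitz constant of $g$. The identity holds for the finitely supported sequence $g_i^K=g_i\min\big(1,(2-i/K)_+\big)$, which is $3L$-Lipschitz. We have
\[
|g^K_{i+j}-g^K_i-g^K_j|\leq6L\min(i,j),\qquad\Big|g^K_i-\sum_{j<i}\beta_{i,j}g^K_j\Big|\leq6Li,
\]
so we can let $K\to\infty$ by dominated convergence. The choice $g_i=i$ gives $\mu=0$.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $c$ be a weak solution in $\OO$. For all $i,j$, we have $c_{i+j}>0$ a.e. on the set $\{a_{i,j}c_ic_j>0\}$.
\end{lemma}

\begin{proof}
This is a form of Kato's inequality. Put $k=i+j$ and $R=Q_k(c)+F_k(c)$. Let $h_n$ be smooth and convex on $[0,\infty)$, with $h_n(0)=h_n'(0)=0$ and $h_n'=1$ on $[1/n,\infty)$. Mollifying the equation for $c_k$, using the chain rule and passing to the limit, we get
\[
(\partial_t-d_k\Delta_x)h_n(c_k)\leq h_n'(c_k)R
\]
in the sense of distributions. As $n\to\infty$, this becomes $R\leq\mathbf 1_{\{c_k>0\}}R$. So $R\leq0$ a.e. on $\{c_k=0\}$. On that set the loss terms vanish, and $R\geq Q_k^+\geq\frac12a_{i,j}c_ic_j$.
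\end{proof}

\section{Duality estimate and instantaneous gelation in the pure coagulation case}\label{sec:main}

This section is devoted to Theorems~\ref{th:main} and~\ref{th:nonex}. The following elementary lemma is the key point.

\begin{lemma}\label{lem:dual}
Let $d_0>0$, and let $u\geq0$ be smooth on $Z=[s,T]\times\overline B(x_0,r)$, with $\partial_tu-d_0\Delta_xu\leq0$. For $\kappa\geq0$, define
\begin{equation}\label{def:f}
f[u](t,x)=\int_t^Tu(t',x)\,dt'-\kappa\big(|x-x_0|^2+2ND(T-t)\big).
\end{equation}
Then, for every $d\in[0,D]$,
\[
(\partial_t+d\Delta_x)f[u]\geq-\Big(1+\frac D{d_0}\Big)u\qquad\text{on }Z.
\]
\end{lemma}

\begin{proof}
The integral $v$ in \eqref{def:f} satisfies $\partial_tv=-u$ and
\[
d_0\Delta_xv\geq\int_t^T\partial_tu\,dt'=u(T,\cdot)-u\geq-u.
\]
The second term of \eqref{def:f} contributes $2N\kappa(D-d)\geq0$.
\end{proof}

\begin{remark}
Integrating in time to compare different diffusion rates is a standard device of the duality method for reaction-diffusion systems \cite{Pie10}, brought to coagulation models in \cite{CanDesFel10}. There it provides upper bounds. Here it provides a lower bound. Up to the cut-off term, a particle that changes its diffusion rate within $[0,D]$ in any way sees, on average, a fixed fraction of the time integral of $u$ that it would see at rest. This is close in spirit to the ``Pascal principle'' for trapping reactions \cite{MOBC03}.
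\end{remark}

The proof of Theorem~\ref{th:main} goes as follows. We compare the exposure $f[c_\ell]$ to clusters of size $\ell$ with the exposure $\lambda_i$ that a cluster of size $i$ needs in order to explode. If no mass is lost, $c_i$ must vanish where the former is large compared with the latter. Since $\lambda_i\to0$, this contradicts Lemma~\ref{lem:pos}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
If all the products $a_{i,j}c_ic_j$ vanish, then $J_K=0$ and $\mu=0$. Conversely, assume that $\mu=0$. We prove by induction on $\ell$ that
\begin{equation}\label{eq:induc}
a_{i,\ell}c_ic_\ell=0\quad\text{a.e. in }\OO,\qquad\text{for all }i\in\N^*.
\end{equation}
Suppose that this holds for all indices smaller than $\ell$, which is an empty assumption if $\ell=1$. Then $Q_\ell^+=0$, so that $u:=c_\ell$ satisfies $\partial_tu-d_\ell\Delta_xu\leq0$. Its space-time mollifications $u_\varepsilon$ are smooth nonnegative subsolutions of the same heat equation. The local $L^1$--$L^\infty$ estimate for such functions shows that $u$ is locally bounded.

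It is enough to prove that $c_kc_\ell=0$ a.e. for all $k>\ell$. Indeed, \eqref{eq:induc} for $i=\ell$ then follows from the case $k=2\ell$ and Lemma~\ref{lem:pos}, and for $i<\ell$ it is contained in the induction hypothesis. So assume, for a contradiction, that there are $k>\ell$, $\delta>0$ and a compact set $E\subset\OO$ of positive measure on which $u\geq\delta$ and $c_k>0$. By Lemma~\ref{lem:pos} and \eqref{hyp:sum},
\begin{equation}\label{eq:posE}
c_{k+n\ell}>0\quad\text{a.e. on }E,\qquad\text{for all }n\geq0.
\end{equation}

\medskip\noindent\emph{Step 1: choice of a cylinder.}
Fix $r>0$ such that the closed $3r$-neighbourhood of $E$ lies in $\OO$, and let $M$ be a bound for $u$ on this neighbourhood. Set
\[
\kappa=\frac\delta{8(1+2ND)},\qquad\tau_0=\min\Big(r,\frac{\kappa r^2}M\Big),\qquad E_x=\{t:(t,x)\in E\}.
\]
If $|E_x|>0$, Lebesgue's density theorem gives an interval with rational endpoints and length at most $\tau_0$, at least half of which is covered by $E_x$. There are countably many such intervals. So there are an interval $(s,T)$ of length $\tau\leq\tau_0$, and a set $X\subset\R^N$ of positive measure, such that
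\[
|E_x\cap(s,T)|\geq\tau/2\qquad\text{for all }x\in X.
\]
Let $x_0\in X$ be a density point of $X$, and $Z=[s,T]\times\overline B(x_0,r)$. This cylinder lies within distance $2r$ of $E$, so $0\leq u_\varepsilon\leq M$ on $Z$ for small $\varepsilon$. Define $f=f[u]$ and $f_\varepsilon=f[u_\varepsilon]$ on $Z$ by \eqref{def:f}.

By Fubini's theorem, the set
\[
E'=\big\{(t,x)\in E\cap Z:\ x\in X,\ |x-x_0|^2\leq\tau,\ |E_x\cap(t,T)|\geq\tau/4\big\}
\]
has positive measure. On it,
\begin{equation}\label{eq:flarge}
f\geq\frac{\delta\tau}4-\kappa\tau(1+2ND)=\frac{\delta\tau}8.
\end{equation}

\medskip\noindent\emph{Step 2: the test functions.}
Put $A=1+D/d_\ell$ and, for $i>\ell$,
\[
\lambda_i=A\sum_{m\geq i}\frac1{a_{m,\ell}}.
\]
This sequence is positive and decreases to $0$, and $a_{i,\ell}(\lambda_i-\lambda_{i+\ell})\geq A$. We set $\psi_i=0$ for $i\leq\ell$. For $i>\ell$ we set
\[
\psi_i=(t-s)^3(f_\varepsilon-\lambda_i)_+^3\ \text{ on }Z,\qquad\psi_i=0\ \text{ outside }Z.
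\]
We have $f_\varepsilon\leq0$ for $t=T$, and $f_\varepsilon\leq M\tau-\kappa r^2\leq0$ for $|x-x_0|=r$. Since $\lambda_i>0$, it follows that $\psi_i\in\C^2_c(\OO)$. Moreover $0\leq\psi_i\leq\psi_{i+1}\leq C_0:=M^3\tau^6$.

Let $i>\ell$. Lemma~\ref{lem:dual} and the convexity of $z\mapsto z_+^3$ give, on $Z$,
\begin{align*}
\partial_t\psi_i+d_i\Delta_x\psi_i&\geq3(t-s)^2(f_\varepsilon-\lambda_i)_+^3-3A(t-s)^3(f_\varepsilon-\lambda_i)_+^2\,u_\varepsilon,\\
a_{i,\ell}\,u\,(\psi_{i+\ell}-\psi_i)&\geq3A(t-s)^3(f_\varepsilon-\lambda_i)_+^2\,u.
\end{align*}
Therefore Lemma~\ref{lem:monotone} yields
\[
\sum_{\ell<i\leq K}\int_Z3ic_i\Big((t-s)^2(f_\varepsilon-\lambda_i)_+^3+A(t-s)^3(f_\varepsilon-\lambda_i)_+^2(u-u_\varepsilon)\Big)\leq C_0\int_ZJ_K.
\]

\medskip\noindent\emph{Step 3: conclusion.}
We first let $\varepsilon\to0$ with $K$ fixed. The functions $u_\varepsilon$ and $f_\varepsilon$ are uniformly bounded and converge a.e. to $u$ and $f$. By dominated convergence,
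\[
\sum_{\ell<i\leq K}\int_Z3ic_i(t-s)^2(f-\lambda_i)_+^3\leq C_0\int_ZJ_K.
\]
The right-hand side tends to $0$ as $K\to\infty$, by \eqref{eq:flux}. Hence, for every $i>\ell$,
\[
c_i=0\quad\text{a.e. on }Z\cap\{f>\lambda_i\}.
\]
Take $i=k+n\ell$, with $n$ so large that $\lambda_i<\delta\tau/8$. Then \eqref{eq:flarge} shows that $c_i=0$ a.e. on $E'$, which contradicts \eqref{eq:posE}. This proves \eqref{eq:induc}.

\medskip
Finally, let $c$ be a weak solution of \eqref{eq:syst}, \eqref{eq:bc}. Integrating the equations over $(t_1,t_2)\times\Omega$ gives
\[
\int_\Omega\rho_1(t_1)-\int_\Omega\rho_1(t_2)=\lim_{K\to\infty}\int_{t_1}^{t_2}\!\!\int_\Omega J_K\geq0.
\]
If this quantity is zero, then $\mu=0$ in $(t_1,t_2)\times\Omega$, and so $a_{i,i}c_i^2=0$ a.e. there. When all the $a_{i,i}$ are positive, continuity in time gives $c(t_1)=0$. This proves \eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonex}]
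Let $c$ be a nonzero regular solution. There are $\ell$, $\delta>0$ and a nonempty open set on which $c_\ell\geq\delta$. The function $\rho_1$ is lower semicontinuous and finite, so the relatively closed sets $\{\rho_1\leq M\}$, $M\in\N$, cover this open set. By Baire's theorem, it has a nonempty open subset $\OO'$ on which $\rho_1\leq M$ for some $M$. By \eqref{hyp:sumtype}, we have on $\OO'$
\[
\sum_{i,j}\min(i,j)\,a_{i,j}c_ic_j\leq2C_\ell\,\rho_1\sum_ia_{i,\ell}c_i\leq\frac{2C_\ell M}\delta\,Q_\ell^-(c)\in\Lloc(\OO').
\]
Lemma~\ref{lem:lip} gives $\mu=0$ in $\OO'$. Theorem~\ref{th:main} then gives $a_{\ell,\ell}c_\ell^2=0$ in $\OO'$, a contradiction.
\end{proof}

\section{The critical density in the presence of fragmentation}\label{sec:frag}

In this last section we assume \eqref{hyp:power} and prove Theorem~\ref{th:frag}. The constant $\omega:=3-2\sqrt2$ enters through the inequality
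\begin{equation}\label{eq:omega}
\frac z{2+z}\leq\omega(1+z),\qquad z\geq0,
\end{equation}
which follows from $z+3+2/z\geq3+2\sqrt2$. We begin by constructing weights of linear growth for which coagulation outweighs fragmentation at an arbitrarily large rate.

\begin{lemma}\label{lem:weights}
Let $b'>0$, $\sigma>\omega b'$ and $I\in\N^*$. There are $\eta,\Lambda>0$, $K>I$ and $p_0\geq1$ such that, for all $p\geq p_0$, the sequence $g_i=i\exp(-pi^{-\eta})$ satisfies
\[
\sigma i^\alpha\min_{1\leq j\leq I}\frac{g_{i+j}-g_i-g_j}j-b'i^{\alpha-1}\Big(g_i-\sum_{j<i}\beta_{i,j}g_j\Big)\geq\Lambda p\,g_i,\qquad i\geq K.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ such that $(1-\varepsilon)\sigma-(\omega+\varepsilon)b'\geq\varepsilon$. Write $\psi_i=\exp(-pi^{-\eta})$ and $z=p\eta i^{-\eta}$.

We start with the fragmentation term. The function
\[
h(y)=2y\exp\Big(-z\,\frac{y^{-\eta}-1}\eta\Big)
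\]
is nondecreasing on $(0,1]$ and bounded by $2$. Hence
\[
S:=\frac1{g_i}\sum_{j<i}\beta_{i,j}g_j=\frac1{i-1}\sum_{j=1}^{i-1}h(j/i)\geq\int_0^1h(y)\,dy-\frac2i.
\]
As $\eta\to0$, the integral tends to $\int_0^12y^{1+z}dy=2/(2+z)$, uniformly for $z\in[0,2/\varepsilon]$. We can thus fix $\eta\in(0,\alpha-1)$ so that
\[
S\geq\frac2{2+z}-\varepsilon\qquad\text{for }i\geq4/\varepsilon\text{ and }z\leq2/\varepsilon.
\]
For $z>2/\varepsilon$ this inequality holds too, since its right-hand side is negative. By \eqref{eq:omega},
\begin{equation}\label{eq:fragbound}
1-S\leq(\omega+\varepsilon)(1+z).
\end{equation}

We turn to the coagulation term. Since $e^y\geq1+y$, we have
\[
\psi_{i+j}-\psi_i\geq\psi_i\,p\big(i^{-\eta}-(i+j)^{-\eta}\big)\geq\psi_i\,p\eta j(i+j)^{-\eta-1}.
\]
For $j\leq I$, it follows that
\[
\frac{g_{i+j}-g_i-g_j}j=\psi_i+\frac{i+j}j(\psi_{i+j}-\psi_i)-\psi_j\geq\psi_i\Big(1+z(1+I/i)^{-\eta}-\frac{\psi_I}{\psi_i}\Big).
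\]
Choose $K>\max(I,4/\varepsilon)$ with $(1+I/K)^{-\eta}\geq1-\varepsilon$. Then choose $p_0$ so that $\psi_I/\psi_K\leq\varepsilon$ for $p\geq p_0$. For $i\geq K$, the last expression is at least $(1-\varepsilon)(1+z)\psi_i$.

Together with \eqref{eq:fragbound}, this bounds the left-hand side in the lemma from below by
\[
\varepsilon(1+z)i^{\alpha-1}g_i\geq\varepsilon\eta p\,i^{\alpha-1-\eta}g_i\geq\varepsilon\eta p\,g_i.
\]
We take $\Lambda=\varepsilon\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:frag}]
\emph{Part (i).} We may assume $\gamma\leq\alpha-1$. Suppose that $\rho_1>\rho_*$ at some point. We use the continuity of the $c_i$, and Baire's theorem as in the proof of Theorem~\ref{th:nonex}. This gives an open cylinder $\OO'=(s,T)\times B(x_0,2r)\subset\OO$, integers $I,\ell$, and constants $\sigma>\rho_*$ and $\delta,M>0$, such that
\[
\sum_{j\leq I}jc_j\geq\sigma,\qquad c_\ell\geq\delta,\qquad\rho_1\leq M\qquad\text{on }\OO'.
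\]
Then $\rho_\alpha\leq Q_\ell^-/\delta$ belongs to $\Lloc(\OO')$. The quantity in \eqref{eq:integrable} is at most $(2M+b)\rho_\alpha$, so Lemma~\ref{lem:lip} applies in $\OO'$.

Set $b'=b$ if $\gamma=\alpha-1$, and $b'=\sigma$ otherwise. In both cases $\sigma>\omega b'$, and $B_i\leq b'i^{\alpha-1}$ for large $i$. Take $\eta,\Lambda,K,p_0$ from Lemma~\ref{lem:weights}, and increase $K$ so that this bound on $B_i$ holds for $i\geq K$. Below, $p\geq p_0$ is an integer, and the constants $C_m$ do not depend on $p$.

The sequence $g_i=i\exp(-pi^{-\eta})$, with $g_0=0$, is Lipschitz, and $g_i/i$ is increasing. In particular,
\[
g_{i+j}-g_i-g_j\geq0,\qquad0\leq g_i-\sum_{j<i}\beta_{i,j}g_j\leq g_i.
\]
In the coagulation term of \eqref{eq:weak}, we keep only the pairs with one index at least $K$ and the other at most $I$. Lemmas~\ref{lem:lip} and~\ref{lem:weights} give
\begin{align*}
\partial_t\sum_ig_ic_i-\Delta_x\sum_id_ig_ic_i&\geq\Lambda p\sum_{i\geq K}g_ic_i-\sum_{i<K}B_ig_ic_i\\
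&\geq\Lambda p\sum_ig_ic_i-C_1p\,e^{-pK^{-\eta}}.
\end{align*}

Let $\varphi(x)=(r^2-|x-x_0|^2)_+^3$. Its Laplacian is nonnegative near the sphere $|x-x_0|=r$, so $d_i\Delta\varphi\geq-C_2\varphi$ for all $i$. For $p\geq2C_2/\Lambda$, the function $Y_p(t)=\int\varphi\sum_ig_ic_i\,dx$ therefore satisfies
\[
Y_p'\geq\frac{\Lambda p}2\big(Y_p-C_3e^{-pK^{-\eta}}\big)
\]
in the sense of distributions on $(s,T)$. By Lemma~\ref{lem:pos}, we also have $c_{n\ell}>0$ a.e. in $\OO'$ for all $n\geq1$. We can thus fix $t_1<t_2$ in $(s,T)$, outside a null set, such that $m_i:=\int\varphi\,c_i(t_1)\,dx>0$ for all multiples $i$ of $\ell$, and such that for all large $p$ and all $i$,
\[
M\int\varphi\,dx\geq Y_p(t_2)\geq e^{\Lambda p(t_2-t_1)/2}\big(m_ie^{-pi^{-\eta}}-C_3e^{-pK^{-\eta}}\big).
\]
Choose a multiple $i>K$ of $\ell$ with $i^{-\eta}<\Lambda(t_2-t_1)/2$. The right-hand side then tends to $+\infty$ as $p\to\infty$, a contradiction.

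\medskip\noindent
\emph{Part (ii).} The assumption implies $\rho_*>0$, so $\gamma\geq\alpha-1$. Fix $\sigma$ with $\sup\rho_1^{in}<\sigma<\rho_*$, and set $\theta=q-\alpha\geq1+\sqrt2$. We apply Proposition~\ref{prop:exist} with
\[
w_i(t)=2A_0e^{Lt}i^{-q},\qquad0\leq t\leq T_0=\frac{\log2}L,
\]
where $L>0$ is to be chosen. Condition \eqref{eq:summable} holds, because $q-\alpha>2$ and $q-\gamma>2$.

For $j\leq i/2$, Taylor's formula and $\alpha>1$ give
\begin{align*}
a_{i-j,j}(i-j)^{-q}-a_{i,j}i^{-q}&=\big((i-j)^{-\theta}-i^{-\theta}\big)+j^\alpha\big((i-j)^{-q}-i^{-q}\big)\\
&\leq i^{-\theta}\Big(\theta\,\frac ji+C\,\frac{j^2}{i^2}\Big).
\end{align*}
The sequences $y$ in \eqref{eq:barrier} satisfy $\sum_jj^2y_j\leq4A_0\sum_jj^{2-q}<\infty$. Moreover, as $i\to\infty$,
\[
\frac{F_i(w)}{w_i}=bi^q\sum_{k>i}\frac{2k^{\gamma-q}}{k-1}-bi^\gamma=-bi^\gamma\Big(1-\frac2{q-\gamma}+o(1)\Big),
\]
and $1-2/(q-\gamma)=\sqrt2-1$. So the left-hand side of \eqref{eq:barrier}, divided by $w_i$, is at most
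\[
i^{\alpha-1}\big(\theta\sigma+o(1)\big)-bi^\gamma\big(\sqrt2-1+o(1)\big),
\]
where the terms $o(1)$ do not depend on $t$, $y$ or $L$.

If $\gamma>\alpha-1$, this quantity is negative for large $i$. If $\gamma=\alpha-1$, then $\theta=1+\sqrt2$ and $\theta\sigma<\theta\omega b=(\sqrt2-1)b$, so it is again negative for large $i$. In both cases it is bounded above by some $L>0$. With this choice of $L$, inequality \eqref{eq:barrier} holds, and Proposition~\ref{prop:exist} provides the solution. It is regular, since $c_i\leq4A_0i^{-q}$.
\end{proof}

\end{document}
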